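\documentclass[twocolumn,aps,floatfix]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bS}{\boldsymbol{S}}

\begin{document}

\title{Field-insensitive dipolar resonances and Einstein-de Haas effect in a hyperfine mixture of $^{87}$Rb condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a mixture of $^{87}$Rb condensates in the states $|F,m_F\rangle=|1,-1\rangle$ and $|2,-2\rangle$. Dipolar forces can flip one spin in each hyperfine manifold and give the gas two quanta of orbital angular momentum. The linear electronic Zeeman energy cancels in this process. The resulting Einstein-de Haas resonances are about 250 times less sensitive to a uniform magnetic field than those of an $F=1$ condensate, and at $9.60$\,G the remaining first-order sensitivity vanishes. Within Bogoliubov theory we find their positions and growth rates, with an explicit error bound, for contact interactions of any strength. In a long tube, pairs of singly quantized vortices are amplified at every field in a window about 10\,G wide. Earlier schemes for alkali condensates have windows of about a milligauss or less. Two trapped atoms are transferred completely, on a line $0.16$\,G wide. For a narrow ring we give the nonlinear line shape and a mean-field solution with complete transfer.
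\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

The Einstein-de Haas effect has recently been seen in a Bose-Einstein condensate of europium \cite{Matsui}, two decades after it was predicted for chromium \cite{Kawaguchi,Santos}. Although europium has a magnetic moment of $7\mu_B$, the experiment was done at $26\,\mu$G inside a three-layer shield. Such fields are needed because a spin flip is resonant only when its Zeeman energy matches an orbital excitation of the cloud.

The effect is also expected in rubidium \cite{KG}. \'Swis{\l}ocki {\it et al.} \cite{Swislocki} showed that an $F=1$ condensate has a series of dipolar resonances, each feeding a different vortex state. In their trap the series starts near $0.1$\,mG. They estimate widths of order $0.1$\,mG for $10^4$ atoms and $10^{-4}$\,mG for two atoms, and they identify field control as the main obstacle.

Several remedies have been proposed. In Ref.~\cite{Zhang} the field is swept slowly through zero. In Ref.~\cite{Bongs} it oscillates with an amplitude comparable to its mean, which gives a line about $1$\,mG wide for $10^8$ sodium atoms. In Ref.~\cite{Optim} a tight trap and a ramp that follows the resonance transfer almost half of a small rubidium sample near $10$\,mG, and over $10\%$ at $25$\,mG. Optical lattices also raise the resonant field \cite{Sun,Pasquiou,dePaz}. In all these schemes the detuning contains the electronic Zeeman energy, which for rubidium is $702$\,kHz/G per flipped spin.

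Here we remove this energy from the resonance condition. The two hyperfine manifolds have almost opposite $g$-factors. Raising one spin in each therefore changes the spin projection by $2\hbar$ with almost no change of energy. We show that this process gives selective vortex resonances whose detuning varies by at most $2.82$\,kHz/G and is stationary at $9.60$\,G.

The cancellation of the $g$-factors is known from clock transitions \cite{Harber} and from the condensate comagnetometer \cite{Gomez}. Dipolar transfer of $2\hbar$ between internal and orbital motion has been studied for degenerate rotational states of molecules \cite{Syzranov}. Pairs of vortex modes with zero total angular momentum have been amplified by contact collisions \cite{Scherer}. To our knowledge, the inter-hyperfine Einstein-de Haas resonances have not been described before.

Sec.~\ref{description} defines the model and derives its conservation laws. Sec.~\ref{resonances} contains the main result and its consequences for three geometries. Sec.~\ref{transfer} treats large transfers, and Sec.~\ref{limits} discusses losses and field gradients. Sec.~\ref{conclusions} is a summary. Derivations are completed in three appendices. All numbers quoted for our scheme are evaluations of analytic formulas.

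\section{Description of the system}
\label{description}

We keep all eight ground states $|F,m\rangle$ of $^{87}$Rb. Atoms of mass $M$ are held in a state-independent potential $V$, symmetric about the $z$-axis, in a uniform field $B$ along that axis. The internal energies are \cite{BreitRabi}
\begin{equation}
E_{F,m}=-\frac{\Delta}{8}-\nu m\pm\frac{\Delta}{2}\sqrt{1+mx+x^2},
\label{BR}
\end{equation}
with the upper sign for $F=2$. Here $x=(g_S-g_I)\mu_BB/\Delta$ and $\nu=-g_I\mu_BB$. The constants are $\Delta/h=6834.68$\,MHz, $g_S=2.002331$ and $g_I=-9.95141\times10^{-4}$ \cite{Arimondo}. With $p=\Delta x/4$ and $q=\Delta x^2/16$, and with $B$ in gauss,
\begin{equation}
\frac{p}{h}=701\,B\ \mathrm{kHz},\quad
\frac{\nu}{h}=1393\,B\ \mathrm{Hz},\quad
\frac{q}{h}=71.9\,B^2\,\mathrm{Hz}.
\end{equation}

The atoms interact through contact forces, which conserve the total spin projection. They also interact through the dipolar coupling of their electron spins, whose Fourier transform is
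\begin{equation}
\tilde V^d(\bk)=16c\left[\frac{(\bk\cdot\bS)(\bk\cdot\bS')}{k^2}-\frac{\bS\cdot\bS'}{3}\right],
\label{Vd}
\end{equation}
with $c=\mu_0(g_S\mu_B/4)^2$. Below $20$\,G we have $x<0.01$, so we use zero-field spin matrix elements. We also take the scattering lengths to be constant, which excludes the narrow Feshbach resonances near $9.1$\,G and $18$\,G \cite{Kaufman}.

Let $N_{F,m}$ be the populations, $N_F=\sum_mN_{F,m}$, and
\begin{equation}
Q_F=\sum_m(m+F)N_{F,m}.
\end{equation}
Thus $Q_F$ counts the spin quanta added to $|F,-F\rangle$. Up to multiples of $N_1$ and $N_2$, the internal energy is
\begin{equation}
H_Z=p\,(Q_2-Q_1)-\nu\,(Q_1+Q_2)+O(q).
\label{HZ}
\end{equation}
We work at fields where $p$ is much larger than the orbital and interaction energies. We therefore make the usual secular approximation and keep the interaction terms that commute with $N_1$, $N_2$ and $Q_2-Q_1$. The other terms cause inelastic losses, discussed in Sec.~\ref{limits}.

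Within one manifold this approximation removes every term that changes the spin projection. In the mixture, the part $S_+S_+'$ of Eq.~(\ref{Vd}) survives when it acts on one atom from each manifold.

We start from a nonrotating mixture of $|1,-1\rangle$ and $|2,-2\rangle$, so that $Q_1=Q_2=L_z=0$. The mirror pair $|1,1\rangle$, $|2,2\rangle$ has the same low-field scattering lengths and is known to be miscible \cite{Hamner}. The secular Hamiltonian conserves $Q_2-Q_1$ and, by axial symmetry, $L_z+\hbar(Q_1+Q_2)$. Hence the many-body state satisfies
\begin{equation}
Q_1=Q_2\equiv Q,\qquad L_z=-2\hbar Q
\label{law}
\end{equation}
at all times. Contact forces conserve $Q$, so any growth of $Q$ is a dipolar Einstein-de Haas effect.

Moreover, the first term of Eq.~(\ref{HZ}) annihilates the state. {\it The linear electronic Zeeman energy drops out of the secular dynamics exactly.} This holds for any atom number, any transferred fraction, and a fluctuating $B(t)$.

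The elementary process is
\begin{equation}
|1,-1\rangle+|2,-2\rangle\to|1,0\rangle+|2,-1\rangle .
\label{process}
\end{equation}
By Eq.~(\ref{BR}) it releases the energy
\begin{align}
W&=2\nu+\frac{\Delta}{2}\left[1-x+\sqrt{1+x^2}-2\sqrt{1-x+x^2}\right]\nonumber\\
&=2\nu-2q\left[1+\tfrac32x+O(x^2)\right],
\label{W}
\end{align}
that is,
\begin{equation}
W/h\simeq(2785.6\,B-143.8\,B^2-0.088\,B^3)\ \mathrm{Hz}.
\end{equation}
This function is positive and concave for $0<B<B_0=19.15$\,G. Its slope falls from $2.79$\,kHz/G to $-2.82$\,kHz/G across the interval. Near the maximum,
\begin{equation}
W\simeq W_*-h\times146\,\frac{\mathrm{Hz}}{\mathrm{G}^2}\,(B-B_*)^2,
\label{magic}
\end{equation}
with $B_*=9.60$\,G and $W_*/h=13.41$\,kHz. The released energy thus stays on the scale of trap excitations over the whole interval. Since $W\le2\nu<p/250$, a resonant orbital excitation is automatically small compared with $p$.

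\section{Pair resonances and the Einstein-de Haas effect}
\label{resonances}

Let $\phi_1,\phi_2\ge0$ be axially symmetric stationary wave functions of the two interacting condensates, with peak densities $n_1$ and $n_2$. Let $\hat a(\br)$ and $\hat b(\br)$ annihilate atoms in $|1,0\rangle$ and $|2,-1\rangle$. In Bogoliubov theory these two fields decouple from all others (Appendix~\ref{motion}) and obey
\begin{equation}
i\hbar\frac{\partial}{\partial t}\begin{pmatrix}\hat a\\ \hat b^\dagger\end{pmatrix}
=\mathcal L\begin{pmatrix}\hat a\\ \hat b^\dagger\end{pmatrix},\quad
\mathcal L=\begin{pmatrix}h_a-W&C\\-C^\dagger&-h_b\end{pmatrix}.
\label{BdG}
\end{equation}
The self-adjoint operators $h_a$ and $h_b$ describe one flipped atom moving in the condensates. They contain the full contact mean field and do not depend on $B$. The coupling is
\begin{equation}
C=g_d\,\phi_1\mathcal K\phi_2,\qquad g_d=c/\sqrt2,
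\label{C}
\end{equation}
where $\mathcal K$ multiplies Fourier transforms by $(k_x-ik_y)^2/k^2$. Since $\|\mathcal K\|\le1$,
\begin{equation}
\|C\|\le\Gamma\equiv g_d\sqrt{n_1n_2}.
\end{equation}
For $n_1=n_2=10^{14}\,\mathrm{cm}^{-3}$ one has $\Gamma/h=2.89$\,Hz.

The operator $\mathcal K$ lowers $L_z$ by $2\hbar$. Equation~(\ref{BdG}) therefore splits into sectors in which the two flipped atoms have winding numbers with
\begin{equation}
\ell_a+\ell_b=-2 .
\end{equation}
In a reflection-symmetric trap the two atoms also have equal $z$-parity. In an infinite tube they have opposite wave numbers $\pm k_z$.

Fix one sector. Let $\alpha$ and $\beta$ be simple eigenvalues of $h_a$ and $h_b$ in it, with normalized eigenfunctions $u$ and $v$. Suppose that each is separated from the rest of its spectrum in that sector by at least $G>4\Gamma$. Define
\begin{align}
\kappa&=|\langle u|C|v^*\rangle|, & \delta&=W(B)-\alpha-\beta,\nonumber\\
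\lambda&=\sqrt{\kappa^2-\delta^2/4}, & \eta&=\frac{\Gamma^2}{G-4\Gamma}.
\label{defs}
\end{align}
The main result, proved in Appendix~\ref{bound}, is the following.

{\it If $\kappa>0$ and $\lambda^2\ge4\kappa\eta$, then $\mathcal L$ has an eigenvalue $E$ with}
\begin{equation}
|\mathrm{Im}\,E-\lambda|\le\frac{2\kappa\eta}{\lambda}\le\frac{\lambda}{2}.
\label{main}
\end{equation}
{\it The component of its eigenvector outside the modes $u$, $v^*$ has relative norm at most $\Gamma/(G-4\Gamma)$.}

No assumption is made on the strength of the contact interactions. Vacuum fluctuations seed the unstable mode, and the number of pairs grows as $\exp(2t\,\mathrm{Im}\,E/\hbar)$. By Eq.~(\ref{law}), each pair adds $-2\hbar$ to the orbital angular momentum. The resonance is centered at $W(B)=\alpha+\beta$. It covers at least the range $|\delta|\le2\kappa\sqrt{1-4\eta/\kappa}$, whose width is $4\kappa$ for $\eta\ll\kappa$.

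{\it i) Finite trap.} Away from $B_*$ the width in magnetic field is
\begin{equation}
\Delta B\simeq\frac{4\kappa}{|dW/dB|}\ge1.4\,\mathrm{mG}\times\frac{\kappa/h}{1\,\mathrm{Hz}} .
\label{width}
\end{equation}
This is at least 249 times the width of a single-flip $F=1$ resonance with the same width in energy. For a double-flip resonance the factor is 498. If the trap is chosen so that $\alpha+\beta=W_*$, Eq.~(\ref{magic}) gives instead
\begin{equation}
\Delta B\simeq0.23\,\mathrm{G}\times\sqrt{\frac{\kappa/h}{1\,\mathrm{Hz}}} .
\label{widthmagic}
\end{equation}

The simplest resonance has $\ell_a=\ell_b=-1$ and puts a singly quantized vortex in each new component. Its coupling is strictly positive when $\phi_1u$ and $\phi_2v$ have the same shape. For the lowest modes of a tube at $k_z=0$ it is positive for all overlapping condensate profiles (Appendix~\ref{elements}).

For a rough comparison, take the trap of Ref.~\cite{Swislocki}, with frequencies of $400$ and $100$\,Hz, and divide its $5\times10^4$ atoms equally. With equal scattering lengths the transverse Thomas-Fermi radius is $R\simeq2.4\,\mu$m, and $\Gamma/h\simeq7.5$\,Hz. The trial mode $(x-iy)\phi_F$ gives $\alpha\approx\beta\approx7\hbar^2/2MR^2$ and $\kappa\approx4\Gamma/9$. This suggests a line near $50$\,mG that is $4$--$5$\,mG wide. It is only an estimate, because the level spacing of that trap is too small for the bound (\ref{main}) to apply.

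{\it ii) Uniform gas.} Here Eq.~(\ref{BdG}) is a $2\times2$ problem for each $\bk$. One finds $\mathrm{Im}\,E=\lambda$ exactly, with $\kappa=\Gamma(k_x^2+k_y^2)/k^2$. For $k_z=0$ we have $\kappa=\Gamma$ and $\alpha+\beta=\hbar^2k^2/M+w$, where $w$ is a constant of the order of the spin-dependent interaction energy. Whenever $W>w$, some $k$ gives $\delta=0$.

The largest pair growth rate is therefore $2\Gamma/\hbar$, independent of $B$, over essentially the whole interval $0<B<19$\,G. This limit describes clouds larger than the gain length $\hbar^2k/M\Gamma$.

{\it iii) Long tube.} A tube combines this tolerance with selection of the vortex state. The lowest sum $\alpha+\beta$ in the sector $(-1,-1)$ is continuous in $k_z$ and unbounded above. Every $W$ above its value at $k_z=0$ is therefore resonant with some $k_z$. A similar threshold is known for dipolar relaxation of chromium in tubes \cite{Pasquiou}.

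Take a harmonic tube of radial frequency $\omega$, and work to leading order in the ratio of the mean-field energy to $\hbar\omega$. The resonance condition is $W=2\hbar\omega(1+\zeta)$, with $\zeta=\hbar k_z^2/2M\omega$. Appendix~\ref{elements} gives
\begin{equation}
\kappa=\frac{\Gamma}{4}\int_0^\infty\frac{y^2e^{-y}}{y+\zeta}\,dy\ \ge\ \Gamma\,\frac{\hbar\omega}{2W}.
\label{tube}
\end{equation}

Since $\ell_a+\ell_b=-2$, a pair carries an even number of transverse quanta. If $4\hbar\omega>W_*$, the only open channels at any field are $(-1,-1)$, $(0,-2)$ and $(-2,0)$. The last two have couplings smaller by $\sqrt2$, so the singly quantized pair grows fastest.

For $\omega=2\pi\times5$\,kHz the condition $W>2\hbar\omega$ reads
\begin{equation}
4.8\ \mathrm{G}<B<14.4\ \mathrm{G}.
\label{window}
\end{equation}
With $n_1=n_2=10^{14}\,\mathrm{cm}^{-3}$, Eq.~(\ref{tube}) gives $\kappa/h>0.53$\,Hz throughout this window. The pair number then grows by a factor $e$ in at most $0.15$\,s. Here $G\simeq2\hbar\omega$, and the error in Eq.~(\ref{main}) is below $0.4\%$ on resonance. The contact mean field, omitted from Eqs.~(\ref{tube}) and (\ref{window}), lowers the threshold energy by about $8\%$.

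In a tube of length $L$ the window breaks into lines separated by $2\pi\hbar^2k_z/ML$ in $W$. For the parameters above they overlap everywhere once $L$ exceeds about $2$\,mm. A shorter tube falls under case {\it i)}.

\section{Few-mode dynamics and complete transfer}
\label{transfer}

Bogoliubov theory describes only the onset of the effect. We now solve two cases in which the transfer is large.

Consider first one atom from each manifold in a spherical harmonic trap, and put $a=\sqrt{\hbar/M\omega}$. The center of mass separates. The process (\ref{process}) couples the relative ground state to the lowest $d$ wave with $L_z=-2\hbar$. To leading order in $a_s/a$, where $a_s\simeq5.2$\,nm is the scattering length, the matrix element (Appendix~\ref{elements}) and the detuning \cite{Busch} are
\begin{equation}
T=\frac{g_d}{5\pi^{3/2}a^3},\quad
\delta=W-\hbar\omega\left(2-\sqrt{\frac2\pi}\,\frac{a_s}{a}\right).
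\label{two}
\end{equation}
The pair performs Rabi oscillations with peak probability $4T^2/(4T^2+\delta^2)$.

The choice $\omega\simeq2\pi\times6.8$\,kHz puts the resonance at $B_*$ and gives $T/h\simeq0.47$\,Hz. A second double flip would cost $2\hbar\omega\simeq W+h\times220$\,Hz, while by Eq.~(\ref{BR}) it would release $W+h\times78$\,Hz. It is therefore far from resonance.

The transfer is complete after $0.54$\,s. By Eq.~(\ref{magic}) the full width at half maximum is $0.16$\,G. A single-flip line with the same matrix element would be $2.7\,\mu$G wide, and the two-atom estimate of Ref.~\cite{Swislocki}, made for a weaker trap, is $0.1\,\mu$G. The trap frequency must still be held to within $T/\hbar$, which is $7\times10^{-5}$ of its value.

Next consider $N$ atoms from each manifold on a narrow ring of radius $R$. We use the mean-field approximation with a frozen transverse profile, and put $\epsilon=\hbar^2/2MR^2$ and $j=m+F$. The wave functions
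\begin{equation}
\psi_{F,m}\propto c_{F,j}(t)\,e^{-ij\varphi}
\label{ansatz}
\end{equation}
are exactly those left invariant by the symmetry generated by $L_z+\hbar(Q_1+Q_2)$. The evolution therefore preserves this form. The density is uniform along the ring, so the large spin-independent interaction contributes only a common phase.

Near $W=2\epsilon$ the Hamiltonian of the eight amplitudes is $H_0=\epsilon\sum(j^2-j)N_{F,j}$ plus a remainder. The remainder contains the detuning, $q$, and the spin-dependent contact and dipolar energies. Let its size per atom be $U\ll\epsilon$.

The flow of $H_0$ is periodic. By the averaging theorem \cite{Sanders}, replacing the remainder by its average over this flow changes the amplitudes by $O(U/\epsilon)$ over times of order $\hbar/U$. The averaged dynamics conserves $H_0\ge0$. It thus preserves the set $H_0=0$, on which only the four states in (\ref{process}) are occupied.

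Let $f=Q/N$ be the transferred fraction, and let $\theta$ be the phase of $c_{1,1}c_{2,1}c_{1,0}^*c_{2,0}^*$. The conservation laws allow only density-density terms and the pair term. Up to a constant, the energy divided by $N$ is
\begin{equation}
\mathcal E=-\delta f+\chi f^2+2\kappa f(1-f)\cos\theta .
\label{energy}
\end{equation}
Here $\delta$ and $\kappa$ are those of Eq.~(\ref{defs}), and $\chi=O(U)$ collects the density-density terms. The equations of motion are
\begin{align}
\hbar\dot f&=-2\kappa f(1-f)\sin\theta,\nonumber\\
\hbar\dot\theta&=\delta-2\chi f-2\kappa(1-2f)\cos\theta .
\label{eom}
\end{align}

In a static field, the orbit that leaves $f=0$ has $\mathcal E=0$. Eliminating $\theta$ gives
\begin{equation}
\hbar^2\dot f^2=f^2\left[4\kappa^2(1-f)^2-(\delta-\chi f)^2\right].
\end{equation}
The bracket is a product of two factors linear in $f$. For $|\delta|<2\kappa$ both are positive at $f=0$, and at $f=1$ they equal $\pm(\delta-\chi)$. Its first zero gives the line shape
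\begin{equation}
f_{\max}=\begin{cases}
(2\kappa+\delta)/(2\kappa+\chi),&\delta\le\chi,\\[2pt]
(2\kappa-\delta)/(2\kappa-\chi),&\delta\ge\chi .
\end{cases}
\label{shape}
\end{equation}
If $|\chi|<2\kappa$, the transfer is complete at $\delta=\chi$. Otherwise its supremum is $4\kappa/(2\kappa+|\chi|)$.

This limit can be overcome by following the moving resonance, as was done numerically in Ref.~\cite{Optim}. In the present case the ramp is explicit. For any $\chi$, substitution shows that Eqs.~(\ref{eom}) are solved by
\begin{equation}
\theta=-\frac\pi2,\quad f=\frac{1}{1+e^{-2\kappa t/\hbar}},\quad\delta(t)=2\chi f(t).
\label{ramp}
\end{equation}
A seed $f_0$ grows to $1-f_0$ in the time $(\hbar/\kappa)\ln[(1-f_0)/f_0]$. As $f\to1$, every atom circulates with angular momentum $-\hbar$. We have not proved that this solution is stable against perturbations that break the symmetry (\ref{ansatz}).

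The ring is favorable because $\chi$ is small there. If the same four-mode form is used for a harmonic tube with $n_1=n_2=n$, then $\chi=gn/2$ with $g=4\pi\hbar^2a_s/M$ (Appendix~\ref{elements}). A single mode then saturates at $f\approx2g_d/g$, just below $1\%$, in a static field. The window (\ref{window}) is thus a statement about amplification, and a large transfer into one mode of a tube requires a ramp.

\section{Losses and field gradients}
\label{limits}

The initial mixture has no open spin-exchange channel. The flipped atoms, however, can be lost in collisions with the other manifold. In a uniform gas their loss rates are $\gamma_a=K_an_2$ and $\gamma_b=K_bn_1$. Adding $-i\hbar\gamma_{a,b}/2$ to the diagonal of Eq.~(\ref{BdG}) gives the resonant amplitude growth rate
\begin{equation}
\sqrt{\frac{\Gamma^2}{\hbar^2}+\frac{(\gamma_a-\gamma_b)^2}{16}}-\frac{\gamma_a+\gamma_b}{4}.
\end{equation}
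It is positive, at any density, if
\begin{equation}
\sqrt{K_aK_b}<2g_d/\hbar=3.6\times10^{-13}\ \mathrm{cm^3/s}.
\end{equation}
Coefficients measured for other inter-hyperfine pairs of $^{87}$Rb lie between $1.5\times10^{-14}$ and $8\times10^{-14}\,\mathrm{cm^3/s}$ \cite{Myatt,Mertes,Egorov}. They suggest a comfortable margin, but we have not calculated $K_a$ and $K_b$. Three-body recombination, and collisions between $|2,-1\rangle$ atoms \cite{Tojo}, will reduce the large many-atom transfers of Sec.~\ref{transfer}.

The cancellation applies only to the spatially uniform part of the field. A gradient pulls the two condensates apart with a differential shift of $2.1$\,Hz/$\mu$G. The field must therefore still be uniform across the cloud at the microgauss level. This means about $1$\,mG/cm for a $10\,\mu$m cloud, and it is a severe requirement for a millimeter-long tube.

\section{Conclusions}
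\label{conclusions}

The resonant Einstein-de Haas effect in rubidium does not require an ultralow magnetic field. In a mixture of $|1,-1\rangle$ and $|2,-2\rangle$ atoms, dipolar forces convert spin into circulation through a channel tuned only by the nuclear and nonlinear Zeeman energies. Its resonances select definite vortex modes, as those of Ref.~\cite{Swislocki} do. For a given energy width they are at least 249 times wider in field, and near $9.60$\,G their width reaches tenths of a gauss. In a long tube they merge into a window of about $10$\,G. In the absence of losses the transfer can be complete, both for two trapped atoms and, at the mean-field level, on a narrow ring.

\appendix

\section{Linearized equation of motion}
\label{motion}

We expand the secular Hamiltonian to second order around the two condensates, which carry no $Q_1$ or $Q_2$. Creating an atom with $j=m+F$ changes $Q_2-Q_1$ by $-j$ for $F=1$ and by $+j$ for $F=2$.

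Conservation of $Q_2-Q_1$ forbids terms linear in a field with $j>0$. It also forbids bilinear terms that couple such a field to the $j=0$ fluctuations. Two kinds of term remain for $j>0$: those that conserve the population of each level, and those that create or destroy one atom in each manifold with equal $j$. The latter change the spin projection by $2j\hbar$. Equation~(\ref{Vd}) allows this only for $j=1$. Hence $\hat a$ and $\hat b^\dagger$ obey a closed system.

Within the manifolds $\bS=-\boldsymbol F/4$ for $F=1$ and $\bS=\boldsymbol F/4$ for $F=2$. Therefore
\begin{equation}
\langle1,0|S_+|1,-1\rangle=-\frac{\sqrt2}{4},\quad
\langle2,-1|S_+|2,-2\rangle=\frac12 .
\end{equation}
The coefficient of $S_+S_+'$ in Eq.~(\ref{Vd}) is $4c\,(k_x-ik_y)^2/k^2$, so the pair amplitude is $-(c/\sqrt2)\mathcal K$. There is no exchange contribution, because one spin operator cannot connect $|2,-2\rangle$ to $|1,0\rangle$.

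We absorb the sign into $\hat a$ and subtract multiples of the conserved quantities $N_1$, $N_2$ and $Q_2-Q_1$. This leaves
\begin{align}
H_2=\int d^3r\,\big[&\hat a^\dagger(h_a-W)\hat a+\hat b^\dagger h_b\hat b\nonumber\\
&+(\hat a^\dagger C\hat b^\dagger+\mathrm{h.c.})\big].
\end{align}
Its Heisenberg equations are Eq.~(\ref{BdG}).

To find $h_a$ and $h_b$, let $\mathcal D$ be the Fourier multiplier $k_z^2/k^2-1/3$. The part of Eq.~(\ref{Vd}) that conserves the spin projection is
\begin{equation}
16c\,\mathcal D\left[S_zS_z'-\tfrac14(S_+S_-'+S_-S_+')\right].
\end{equation}
Using also $|\langle2,-1|S_z|1,-1\rangle|^2=3/16$, we obtain
\begin{align}
h_a={}&h_0-\mu_1+g_{a1}\phi_1^2+g_{a2}\phi_2^2-\frac c2\,\phi_1\mathcal D\phi_1,\nonumber\\
h_b={}&h_0-\mu_2+g_{b1}\phi_1^2+g_{b2}\phi_2^2-c\,\Phi\nonumber\\
&-c\,\phi_2\mathcal D\phi_2+3c\,\phi_1\mathcal D\phi_1 .
\label{hab}
\end{align}
Here $h_0=-\hbar^2\nabla^2/2M+V$, the $\mu_F$ are the chemical potentials, and $g_{aF}$, $g_{bF}$ are the elastic contact couplings. The function $\Phi=\mathcal D(\phi_1^2-2\phi_2^2)$ acts as a potential, while $\phi_F\mathcal D\phi_F$ are operator products describing exchange. Both $h_a$ and $h_b$ are real and commute with $L_z$.

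\section{Proof of the error bound}
\label{bound}

Choose phases so that $\langle u|C|v^*\rangle=\kappa$. Write $\mathcal L+\beta+\delta/2=\mathcal L_0+\mathcal V$, where $\mathcal L_0$ is block diagonal and self-adjoint, and $\|\mathcal V\|\le\Gamma$. The real shift does not change imaginary parts of eigenvalues.

Let $P$ project on the span of $(u,0)$ and $(0,v^*)$, and put $P'=1-P$. The $P$ block of $\mathcal L_0+\mathcal V$ is
\begin{equation}
A=\begin{pmatrix}-\delta/2&\kappa\\-\kappa&\delta/2\end{pmatrix},\qquad A^2=-\lambda^2 .
\end{equation}

We have $|\delta|/2\le\kappa\le\Gamma$. On the range of $P'$, the spectrum of $\mathcal L_0$ therefore lies at least $G-\Gamma$ from zero. For $|z|\le2\Gamma$ a Neumann series shows that $Y(z)=[P'(\mathcal L_0+\mathcal V-z)P']^{-1}$ exists on this range, is analytic, and satisfies
\begin{equation}
\|Y(z)\|\le\frac{1}{G-4\Gamma}.
\end{equation}
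The eigenvalue equation $(\mathcal L_0+\mathcal V)\Psi=z\Psi$ is then equivalent to
\begin{align}
&P'\Psi=-Y(z)P'\mathcal VP\Psi,\label{outside}\\
&[A-z-\Sigma(z)]P\Psi=0,
\end{align}
where $\Sigma=P\mathcal VP'YP'\mathcal VP$ has norm at most $\eta$. Equation~(\ref{outside}) gives the bound on the eigenvector.

Put $s=2\kappa\eta/\lambda$. The hypothesis gives $s\le\lambda/2$, so the disk $|z-i\lambda|\le s$ lies within $|z|\le2\Gamma$. On its boundary,
\begin{align}
|z^2+\lambda^2|&\ge s(2\lambda-s)\ge\tfrac32s\lambda,\nonumber\\
\|A+z\|&\le\kappa+\tfrac12|\delta|+\lambda+s<3\kappa .
\end{align}
The last step uses $|\delta|/2+\lambda\le\sqrt2\,\kappa$ and $s\le\kappa/2$. Since $(A-z)^{-1}=-(A+z)/(z^2+\lambda^2)$, it follows that
\begin{equation}
\|(A-z)^{-1}\Sigma(z)\|<\frac{2\kappa\eta}{s\lambda}=1 .
\end{equation}

Thus $\det[A-z-\tau\Sigma(z)]$ has no zero on the circle for any $\tau\in[0,1]$. By the argument principle, the number of zeros inside does not depend on $\tau$. At $\tau=0$ there is exactly one, namely $z=i\lambda$. There is therefore one at $\tau=1$, which proves Eq.~(\ref{main}).

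\section{Dipolar matrix elements}
\label{elements}

Let $u=U(\rho,z)e^{-i\varphi}$ and $v=U'(\rho,z)e^{-i\varphi}$, with real $U$ and $U'$. The Fourier transforms of $\phi_1u$ and $\phi_2v^*$ are $-ie^{-i\varphi_k}\sigma_a$ and $-ie^{i\varphi_k}\sigma_b$. Here
\begin{equation}
\sigma_a=2\pi\int\rho\,d\rho\,dz\,J_1(k_\perp\rho)\,e^{-ik_zz}\,\phi_1U,
\end{equation}
and $\sigma_b$ is defined in the same way from $\phi_2U'$. The azimuthal phases cancel against that of $\mathcal K$, leaving
\begin{equation}
\langle u|C|v^*\rangle=g_d\int\frac{d^3k}{(2\pi)^3}\,\frac{k_\perp^2}{k^2}\,\sigma_a^*\sigma_b .
\label{positive}
\end{equation}
This is positive if $\phi_1U$ is a positive multiple of $\phi_2U'$.

In a tube the same formula holds with a two-dimensional integral at fixed $k_z$. For $k_z=0$, Parseval's identity gives $\kappa=g_d\int d^2\rho\,\phi_1\phi_2UU'$. In that case $\mathcal D=-1/3$, so the operators (\ref{hab}) are local. Their lowest radial functions are positive, and hence $\kappa>0$.

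For the harmonic tube we use oscillator units. Then $\phi_F=\sqrt{n_F}\,e^{-\rho^2/2}$, and the lowest mode with winding $\ell$ is
\begin{equation}
u_\ell=(\pi|\ell|!)^{-1/2}\rho^{|\ell|}e^{i\ell\varphi}e^{-\rho^2/2}.
\end{equation}
The Fourier transform of $e^{-\rho^2/2}u_\ell$ has modulus $\sqrt{\pi/|\ell|!}\,(k_\perp/2)^{|\ell|}e^{-k_\perp^2/4}$. Put $y=k_\perp^2/2$ and $\zeta=k_z^2/2$. For the three channels with two transverse quanta,
\begin{equation}
\kappa=\frac{\Gamma}{4\sqrt{|\ell_a|!\,|\ell_b|!}}\int_0^\infty\frac{y^2e^{-y}}{y+\zeta}\,dy .
\end{equation}
The Cauchy-Schwarz inequality gives
\begin{equation}
1=\left(\int_0^\infty ye^{-y}dy\right)^2\le(1+\zeta)\int_0^\infty\frac{y^2e^{-y}}{y+\zeta}\,dy,
\end{equation}
which proves Eq.~(\ref{tube}).

If a fraction $f$ of each component occupies $u_{-1}$, the total density is $2ne^{-\rho^2}(1-f+f\rho^2)$. The spin-independent contact energy per pair of atoms is then $gn(1-f+f^2/2)$. This gives the threshold shift $-gn$ and the coefficient $\chi=gn/2$ quoted in the text.

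For two atoms, the relative wave functions in units of $\sqrt2\,a$ are $\pi^{-3/4}e^{-r^2/2}$ and $\pi^{-3/4}(x-iy)^2e^{-r^2/2}/\sqrt2$. The kernel of $\mathcal K$ is $-3(x-iy)^2/4\pi r^5$. The angular average of $\sin^4\vartheta$ is $8/15$, so
\begin{equation}
T=\frac{g_d}{(\sqrt2a)^3}\,\frac{3}{\sqrt2\,\pi^{3/2}}\,\frac{8}{15}\int_0^\infty re^{-r^2}dr=\frac{g_d}{5\pi^{3/2}a^3}.
\end{equation}

\end{document}
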